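# A Variational Principle for the Periods of Hamiltonian and Dissipative Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenvalue problem that determines the periods of an autonomous system $\dot x=f(x)$. For Hamiltonian systems with one degree of freedom, Benguria and Depassier expressed the eigenvalue as a maximum over trial functions. We prove an exact variational principle for the lowest eigenvalue of a smooth flow in any dimension, including nonintegrable systems and limit cycles. It shows that the period bound of Parker and Goluskin is sharp, a question they left open. We also give conditions under which the supremum is attained and is approached exponentially fast by polynomials. On a compact regular energy surface with $N$ degrees of freedom, trial functions with $N$ components suffice, and in general fewer do not.

---

The vibrations of a molecule, the motion of coupled pendula and the oscillations of a self-excited circuit are described by autonomous systems $\dot x=f(x)$. After a change of time scale, an oscillation of period $T$ is a nonconstant solution of the nonlinear eigenvalue problem

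$$
x'=\sqrt\lambda\,f(x),\qquad x(0)=x(2\pi),\tag{1}
$$

with $\lambda=(T/2\pi)^2$. For a conservative system with one degree of freedom, $\lambda$ is given by a quadrature. In higher dimensions there may be infinitely many periodic orbits, mixed with invariant tori and chaotic motion, and a numerical search does not establish that the lowest eigenvalue has been found.

Benguria and Depassier [1] found a variational principle for one degree of freedom. For $u''+\mu F(u)=0$, with $u(0)=u_m$ and $u'(0)=u(1)=0$, it reads

$$
\mu=\max_{g(0)=0,\ g'>0}\ \frac{\left(\int_0^{u_m}g'^{1/3}\,du\right)^3}{2\int_0^{u_m}Fg\,du}.\tag{2}
$$

For an odd force, $\mu=(T/4)^2$, so every trial function bounds the period from below. They asked whether limit cycles admit a similar treatment. A dual of (2) appeared in [2], and principles for the amplitude of Liénard cycles in [3]. All of these results depend on the phase plane.

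In arbitrary dimension, Yorke proved $T\ge2\pi/L$, where $L$ is a Lipschitz constant of $f$, and a proof by Wirtinger's inequality was given later [4]. Parker and Goluskin [5] combined that inequality with auxiliary functions. Their bounds match known periods of the Lorenz and Hénon–Heiles systems to five digits, but they left open how generally the method is sharp.

Here we prove that it is sharp for every smooth flow. The period therefore has an exact variational characterization, as in [1], without any restriction on the dimension and without a conserved energy. This is result (A) below. We then determine conditions for a maximizer to exist (B), prove convergence for polynomial trial functions (C), find how many components are needed (D), and characterize the gaps between the higher eigenvalues (E). The main tool is a trial function supported in a long thin tube of orbits. We begin with the lower bound.

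Let $f$ be a $C^\infty$ vector field on a manifold $M$ of dimension $n\ge2$, such as $\mathbb R^n$ or a regular energy surface, and let $\varphi_t$ be its flow. Fix a closed set $K\subset M$, which takes the place of the prescribed amplitude. We assume that no solution blows up at a finite positive time while staying in $K$. This is automatic when $K$ is compact. Write $K_0$ for $K$ with the equilibria removed. Periodic orbits are always understood to be nonconstant and contained in $K$. Let $T_*$ be the infimum of their periods, with $T_*=\infty$ if there are none, and put $\lambda_*=(T_*/2\pi)^2$.

A trial pair consists of smooth functions $g:M\to\mathbb R^m$ and $V:M\to\mathbb R$. A complex component counts as two real ones. A dot denotes the derivative $f\cdot\nabla$, which is computed without solving the equation. We call the pair admissible if $|\dot g|^2+\dot V>0$ on $K_0$, and then define

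$$
\Lambda[g,V]=\inf_{K_0}\frac{|\dot g|^2+\dot V}{|\ddot g|^2},\tag{3}
$$

the quotient being $+\infty$ where $\ddot g=0$. It is convenient to work with

$$
Q_\lambda=|\dot g|^2-\lambda|\ddot g|^2+\dot V .
$$

If $\lambda>0$ and $Q_\lambda>0$ on $K_0$, the pair is admissible and $\Lambda\ge\lambda$. To *join* pairs means to list the components of their $g$'s together and add their $V$'s. This adds their $Q_\lambda$'s. Replacing $(g,V)$ by $(Rg,R^2V)$ multiplies $Q_\lambda$ by $R^2$.

Take an admissible pair and an orbit of period $T$. Both $\dot V$ and $\dot g$ integrate to zero over the orbit. Admissibility and Wirtinger's inequality give

$$
0<\int_0^T\left(|\dot g|^2+\dot V\right)dt=\int_0^T|\dot g|^2dt\le\Big(\frac T{2\pi}\Big)^2\int_0^T|\ddot g|^2dt,
$$

and therefore

$$
\Lambda[g,V]\le\lambda_* .\tag{4}
$$

This is the bound of [5], with $\Phi=\dot g$ and $B=1/\lambda$ in their notation. The choice $g=x$, $V=0$ gives Yorke's bound. Taking for $g$ an embedding of $M$ shows likewise that $\lambda_*>0$ when $K$ is compact.

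Two simple cases indicate what to expect. If $K$ is a single closed orbit of frequency $\omega$, as in (2), then $g=e^{i\omega t}$, $V=0$ gives equality in (4). For a linear flow $\dot\theta=\alpha$ on a torus with rationally independent frequencies, $g=e^{ik\cdot\theta}$ gives $\Lambda=|k\cdot\alpha|^{-2}$. This is unbounded over $k\in\mathbb Z^n\setminus\{0\}$, in agreement with $\lambda_*=\infty$. Fast recurrent motion thus need not spoil the bound.

For the general case we use flow boxes. If $t\mapsto\varphi_t(x)$ is injective on a compact interval $I\ni0$, and $D$ is a sufficiently small closed transversal disc centered at $x$, then $(t,y)\mapsto\varphi_t(y)$ embeds $I\times D$ in $M$. In these coordinates the dot is $\partial_t$. We identify $D$ with the unit disc in $\mathbb R^{n-1}$.

Consider first a box $[0,\ell]\times D$ with $\ell>2\pi\sqrt\lambda$. Approximating $\sin(2\pi t/\ell)$ in $H^1_0$ by test functions that are odd about $\ell/2$, we find $h\in C_c^\infty(0,\ell)$ with $\int h=0$ and $\int(h^2-\lambda h'^2)>0$. Choose $\beta\ge0$ in $C_c^\infty(0,\ell)$ with $\int\beta=\int(h^2-\lambda h'^2)$. For smooth $\chi$ vanishing near $\partial D$, set

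$$
g=\chi(y)\int_0^t h,\qquad V=\chi(y)^2\int_0^t\left(\beta-h^2+\lambda h'^2\right).\tag{5}
$$

Both functions extend smoothly by zero, and $Q_\lambda=\chi(y)^2\beta(t)\ge0$.

A second construction moves positivity along an orbit. Suppose that the orbit of a point $x\in K_0$ meets an open set $P$. Choose $t_1\ne0$ with $\varphi_{t_1}(x)\in P$ so that the segment between the two points is injective, and enclose it in a slightly longer thin box. Put $V=\chi(y)v(t)$, where $\chi\ge0$, $\chi(0)>0$, and $v'$ is a narrow bump at $0$ minus an equal bump at $t_1$. This gives a compactly supported function with

$$
\dot V(x)>0,\qquad \dot V\ge0\ \text{ outside a compact subset of }P.\tag{6}
$$

Now fix $0<\lambda<\lambda_*$ and $2\pi\sqrt\lambda<\ell<T_*$. Let $W$ be the set of points of $K_0$ whose forward orbit stays in $K$. Each of them is the center of the base of a box of length $\ell$. By Lindelöf's theorem there is a sequence of such boxes, with bases $D_j$, such that the orbit of every point of $W$ crosses some $D_j$ at $|y|<1/2$. These boxes overlap, and we must combine them into finitely many components.

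Fix $r\in(1/2,1)$, and let $B_j$ be the part of the $j$th box over $|y|\le r$. Define

$$
S_j=\{y\in D_j:\ |y|<r,\ \ \varphi_{[0,\ell]}(y)\cap B_i=\emptyset\ \text{ for all } i<j\}.
$$

Each $S_j$ is open in $D_j$, and the tubes $\varphi_{[0,\ell]}(S_j)$ are pairwise disjoint. Choose smooth $\chi_j\ge0$, positive exactly on $S_j$ and so small that the sum of the pairs (5) converges in $C^\infty$. The sum has a scalar $g$. Because the tubes are disjoint there are no cross terms, and $Q_\lambda=\sum_j\chi_j^2\beta\ge0$.

Take the orbit of a point of $W$, and let $j$ be the least index for which it meets $B_j$. It crosses $D_j$ at a point with $|y|\le r$. Unless $|y|=r$, this point belongs to $S_j$, and then $Q_\lambda>0$ somewhere on the orbit.

The exception is removed by using $n$ radii. (General position of boundaries is used in a similar way for the long thin covers of [6].) For fixed indices $j_1,\dots,j_n$, consider the tuples $(y_1,t_2,\dots,t_n)$ for which $y_1$ and $y_i=\varphi_{t_i}(y_1)$ lie in the interiors of $D_{j_1}$ and $D_{j_i}$. By transversality they form a manifold of dimension $n-1$. The corresponding vectors $(|y_1|,\dots,|y_n|)$ therefore form a null set in $\mathbb R^n$. Choose $(r_1,\dots,r_n)\in(1/2,1)^n$ outside these countably many null sets. No orbit is then exceptional for all $n$ radii. Joining the $n$ pairs, we obtain $Q_\lambda\ge0$ on $M$, with $Q_\lambda>0$ somewhere on the orbit of each point of $W$.

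The orbit of every point of $K_0$ now meets the open set $P=\{Q_\lambda>0\}\cup(M\setminus K)$. Take functions $V_1,V_2,\dots$ as in (6) such that the sets $\{\dot V_j>0\}$ cover $K_0$. On compact subsets of $P\cap K$, $Q_\lambda$ is bounded away from zero. We may thus scale $V_j$ so that $\dot V_j\ge-2^{-j-1}Q_\lambda$ on $K$ and $\sum V_j$ converges in $C^\infty$. Add this sum to $V$. Where $Q_\lambda$ was positive it loses at most half its value. At the other points of $K_0$, all the $\dot V_j$ are nonnegative and one is positive. The new pair therefore has $Q_\lambda>0$ throughout $K_0$. Together with (4), this proves the main result.

**(A)** *For every smooth vector field and closed set $K$ as above,*

$$
\Big(\frac{T_*}{2\pi}\Big)^2=\sup_{g,V}\ \inf_{K_0}\ \frac{|\dot g|^2+\dot V}{|\ddot g|^2},\tag{7}
$$

*where the supremum is over admissible pairs, with $\sup\emptyset=0$. It suffices to take $g$ with $n$ components.*

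No compactness of $K$, and no condition on the equilibria or on the stability of the orbits, has been used.

In (2) the supremum is a maximum. To find when this is true of (7), we take $K$ compact from now on and look first at a linear system $\dot z=Bz$ with complex $z$. Suppose that every eigenvalue $b$ of $B$ on the imaginary axis satisfies $0<\lambda|b|^2<1$. Rescaling a Jordan basis, we may assume that $B$ is within $\epsilon$ of $\operatorname{diag}(b_j)$. The pair $g=z$, $V=C\sum(\operatorname{Re}b_j)|z_j|^2$ gives

$$
Q_\lambda=\sum_j\left(|b_j|^2-\lambda|b_j|^4+2C(\operatorname{Re}b_j)^2\right)|z_j|^2+O(\epsilon|z|^2)\ \ge\ c|z|^2\tag{8}
$$

with $c>0$, if $C$ is large and then $\epsilon$ is small. Errors $O(|z|^2)$ in $\dot z=Bz$ and $\ddot z=B^2z$ contribute only $O(|z|^3)$.

Accordingly, suppose that at each equilibrium in $K$,

$$
0<|b|\le 2\pi/T_*\quad\text{for every eigenvalue $b$ of $Df$ on the imaginary axis.}\tag{9}
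$$

Hyperbolic equilibria satisfy this trivially. Under (9) there are finitely many equilibria in $K$, and (8) applies near each of them for every $0<\lambda<\lambda_*$. It also applies for $\lambda=\lambda_*<\infty$ if (9) is strict.

Next let $\gamma$ be an orbit of period $T_*=2\pi/\omega$. Suppose that it is nondegenerate, meaning that $1$ is an algebraically simple eigenvalue of $D\varphi_{T_*}$ on the tangent space of $M$. Then $f$ has an invariant complement $E_s$ along $\gamma(s)$. Write $D\varphi_{T_*}=e^{T_*B}$ on the complexification of $E_0$, choosing the eigenvalues of $B$ with $|\operatorname{Im}b|\le\omega/2$. None of them is zero, so (8) applies to $B$ with $\lambda=\lambda_*=\omega^{-2}$.

In tubular coordinates $x=\exp_{\gamma(s)}v$, with $v\in E_s$, define

$$
z=e^{sB}(D\varphi_s)^{-1}v .
$$

This function is unchanged under $s\to s+T_*$, and $|z|$ is comparable to the distance from $\gamma$. At points of $\gamma$ we have $\varphi_t^*ds=ds$ and $\varphi_t^*dz=e^{tB}dz$. Hence

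$$
\dot s=1+O(|z|^2),\qquad \dot z=Bz+O(|z|^2).
$$

Since $\gamma$ is invariant, the remainders are still $O(|z|^2)$ after another dot. The pair $(e^{i\omega s},0)$ has

$$
Q_{\lambda_*}=\omega^2\dot s^2(1-\dot s^2)-\ddot s^2=O(|z|^2).
$$

Joining to it a large multiple of the pair in (8), we get $Q_{\lambda_*}\ge c|z|^2$ near $\gamma$, and $\ddot g\ne0$ on $\gamma$.

We assemble these local pairs in two cases. In the first, $0<\lambda<\lambda_*$, condition (9) holds, and $Z$ denotes the set of equilibria in $K$. In the second, $\lambda=\lambda_*<\infty$, condition (9) is strict, all orbits of period $T_*$ are nondegenerate, and $Z$ includes these orbits as well. They are finite in number, because

$$
Z=\{x:\ \varphi_{[0,T_*]}(x)\subset K,\ \varphi_{T_*}(x)=x\}
$$

is compact and, by the implicit function theorem, each orbit or equilibrium is isolated in it. In either case, cutting off and joining the local pairs gives $Q_\lambda\ge c\operatorname{dist}(x,Z)^2$ on an open neighborhood of $Z$.

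For each $x\in K\setminus Z$ there is a pair, vanishing near $Z$, with $Q_\lambda\ge0$ on $K$ and $Q_\lambda(x)>0$. If the orbit of $x$ leaves $K$, take $g=0$ and use (6) with $P=M\setminus K$. Otherwise the orbit is injective on some $[0,\ell]$ with $\ell>2\pi\sqrt\lambda$, and we take (5) plus a small multiple of (6) with $P=\{\chi^2\beta>0\}$. By compactness, joining large multiples of finitely many such pairs yields

$$
Q_\lambda\ge c\operatorname{dist}(x,Z)^2\quad\text{on }K,\tag{10}
$$

where the distance is read as $1$ if $Z$ is empty. The pair is admissible, since $|\dot g|^2+\dot V=Q_\lambda+\lambda|\ddot g|^2$ is also positive on the periodic orbits in $Z$. The second case gives the following.

**(B)** *If $K$ is compact, $T_*<\infty$, condition (9) is strict and the orbits of period $T_*$ are nondegenerate, then the supremum in (7) is attained by a smooth pair with finitely many components.*

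The margin in (10) allows us to pass to polynomials. Let $M$ be a Euclidean space or a closed submanifold of one, and take $C^2$ norms on a compact neighborhood of $K$. On $K$,

$$
|\dot g|+|\ddot g|\le C\|g\|_{C^2}|f|,\qquad |\dot V|\le C\|V\|_{C^2}|f|^2 .\tag{11}
$$

The second estimate holds provided $dV=0$ at the equilibria, because by (9) these are nondegenerate zeros of $f$. Our pairs have this property. A polynomial approximation with $C^2$ error $\epsilon$ can be given the same property by an interpolating correction of fixed degree and size $O(\epsilon)$. By (11), each of the three terms of $Q_\lambda$ then changes by at most $C\epsilon|f|^2$.

For $0<\lambda<\lambda_*$ we thus obtain a polynomial pair with $Q_\lambda\ge c|f|^2$ on $K$. This inequality survives if we append to $g$ small multiples of all monomials up to its degree, which makes its Gram matrix positive definite as required in [5].

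Suppose that $f$ is polynomial on $\mathbb R^n$ and that $K=\{h_j\ge0,\ j=1,\dots,J\}$, where the $h_j$ are polynomials and one of them is $R^2-|x|^2$. We use Putinar's theorem, as extended by Scheiderer and Marshall [7]. It states that a polynomial which is nonnegative on such a set $K$, and has a positive definite Hessian and all $h_j>0$ at each of its zeros in $K$, equals $\sigma_0+\sum\sigma_jh_j$ with the $\sigma_j$ sums of squares. If all $h_j>0$ at the equilibria in $K$, our $Q_\lambda$ therefore has such a representation. This is the certificate sought by the semidefinite programs of [5].

There is also a rate when $M$ and $f$ are analytic and the hypotheses of (B) hold. The maximizer constructed above is then analytic near $Z$. By Cartan's theorems [8], $Z$ is the zero set of an analytic function $\psi$ on $M$, any function analytic near $Z$ agrees modulo $\psi^4$ with one analytic on $M$, and analytic functions on $M$ extend analytically to the ambient space. Hence $(g,V)=G+\psi^4e$, with $G$ analytic and $e$ smooth. Replacing $e$ by a polynomial that is $\epsilon$-close in $C^2$ changes $Q_{\lambda_*}$ by $O(\epsilon\psi^2)$ and leaves $\ddot g$ unchanged on $Z$. By (10), there is thus an analytic maximizer.

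Its Chebyshev expansion on a cube, truncated at degree $d$, has $C^2$ error $\epsilon=O(e^{-cd})$. The numerator in (3) for the maximizer is at least $c|f|^2$, and at least $\lambda_*|\ddot g|^2$. After the interpolating correction, (11) shows that the polynomial pair has $\Lambda\ge\lambda_*(1-C\epsilon)/(1+C\epsilon)$. We have proved:

**(C)** *Let $K$ be compact and let (9) hold. Then polynomial pairs suffice in (7). For polynomial $f$ and $K=\{h_j\ge0\}$ as above, with all $h_j>0$ at the equilibria in $K$, the sum-of-squares bounds of [5] converge to $T_*$ as the degrees grow. For analytic $M$ and $f$ satisfying the hypotheses of (B), polynomial pairs of degree $d$ achieve $\Lambda\ge\lambda_*-Ce^{-cd}$ for all large $d$.*

We turn to the number of components and to the higher eigenvalues, which can be treated together. Let $K$ be compact and free of equilibria. Let $p(\nu)=\sum_{r\ge1}p_r\nu^{2r}$ be a real polynomial for which $U=\{p>0\}$ is nonempty and bounded. Let $m,k$ be positive integers with $2mk\ge n$, and assume that

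$$
2\pi j/T\in U\qquad(j=1,\dots,k)\tag{12}
$$

whenever $T$ is the least period of a periodic orbit. We claim that there is a smooth pair with $m$ components such that

$$
q+\dot V>0\ \text{ on }K,\qquad q=\sum_rp_r\,|g^{(r)}|^2,\tag{13}
$$

where $g^{(r)}$ is the $r$th derivative along the flow. The proof uses band-limited functions and Baire's theorem, a technique from the embedding theory of flows [9].

Cut off $f$ outside a neighborhood of $K$, so that the flow is complete. Let $X$ be the compact set of points whose whole orbit lies in $K$. Choose a real even Schwartz function $\phi$ with $\hat\phi>0$ on $U$ and $\hat\phi=0$ elsewhere. For $\xi$ in the Banach space of bounded continuous maps $M\to\mathbb R^m$, put

$$
S\xi(x)=\int\phi(t)\,\xi(\varphi_tx)\,dt .
$$

We first find $\xi$ such that $S\xi$ vanishes identically on no orbit in $X$. For compact $Y\subset X$, the $\xi$ having this property for all orbits through $Y$ form an open set. It is enough to show that this set is dense for countably many $Y$ which together meet every orbit in $X$.

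The perturbations come from the following observation. If $G:D\to\mathbb R^a$ is continuous, $a\ge n$ and $\epsilon>0$, there is a continuous $e$, vanishing near $\partial D$, with

$$
|e|\le2\epsilon,\qquad |G+e|\ge\epsilon\ \text{ on }\tfrac12D.\tag{14}
$$

Indeed, a smooth approximation of $G$ has a null image, so a small translate $G_1$ of it has no zeros and lies within $\epsilon$ of $G$. Take $G_1-G+\epsilon G_1/|G_1|$ and multiply it by a cutoff.

Suppose that $x\in X$ is not periodic. The functions $\phi',\dots,\phi^{(n)}$ are linearly independent, so there are continuous, compactly supported $\psi_i$ with $\int\phi^{(r)}\psi_i=\delta_{ri}$. Take a box $[-R,R]\times D$ centered at $x$, with $R$ large, and let $Y=X\cap\frac12D$. Apply (14) to

$$
G_r(y)=\int\phi^{(r)}(t)\,\xi_1(\varphi_ty)\,dt,\qquad r=1,\dots,n.
$$

Up to sign, these are derivatives of $S\xi_1$ along the flow. Add to $\xi_1$ the function equal to $\sum e_i(y)\psi_i(t)$ in the box and to zero outside. Its norm is at most $C\epsilon$, with $C$ independent of $R$. It changes $G$ to $G+e$, apart from an error of at most $C\epsilon\sum_r\int_{|t|>R}|\phi^{(r)}|$ due to other visits to the box. We fix $R$ in advance so that this error is less than $\epsilon$. The new $G$ has no zero on $Y$, which proves density. Countably many such $Y$ meet all the nonperiodic orbits.

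Suppose instead that $x\in X$ has least period $T$. Take $D$ so small that $[0,T/2]\times D$ is a box, and that any return from $D$ to $D$ in a time $0<t\le3T/2$ occurs at the Poincaré return time $\tau(y)$, a continuous function close to $T$. Let

$$
Y=\{y\in X\cap\tfrac12D:\ \varphi_{\tau(y)}(y)=y\}.
$$

An orbit through $y\in Y$ has least period $\tau(y)$ and traverses the box once per period. Apply (14) to the Fourier coefficients

$$
G_j(y)=\int_0^1\xi(\varphi_{s\tau(y)}y)\,e^{-2\pi ijs}\,ds,\qquad j=1,\dots,k,
$$

which make up $2mk\ge n$ real numbers. The corresponding linear functionals are independent on continuous $\mathbb R^m$-valued functions supported in $(0,1/3)$, so they have a dual family $\psi_i$ with such support. Adding $\sum e_i(y)\psi_i(t/\tau(y))$ to $\xi$ in the box changes $G$ to $G+e\ne0$ on $Y$. The Fourier coefficients of $S\xi$ are those of $\xi$ multiplied by $\hat\phi(2\pi j/\tau)$, which is nonzero by (12). This again proves density. The set $Y$ meets the orbit of every periodic point near $x$ whose least period is near $T$. By Lindelöf's theorem in $X\times\mathbb R$, countably many such sets meet all periodic orbits.

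Baire's theorem now supplies $\xi$. Take $g=S\xi$ for the moment, and let $\rho$ be an invariant probability measure on $X$. Its support contains a whole orbit, so $g\ne0$ in $L^2(\rho)$. If $\sigma$ is the spectral measure of $\xi$ for the flow on $L^2(\rho)$, summed over components, then

$$
\int q\,d\rho=\int p(\nu)\,|\hat\phi(\nu)|^2\,d\sigma(\nu)>0 .
$$

The invariant probability measures form a compact set, so these integrals have a positive lower bound. They remain positive when $\xi$ is replaced by a uniformly close smooth function and $\phi$ is smoothly cut off far out. After these changes $g$ is smooth.

We finish by time averaging, as in [10]. The function $V=\int_0^L(1-t/L)\,q\circ\varphi_t\,dt$ satisfies

$$
q+\dot V=\frac1L\int_0^Lq\circ\varphi_t\,dt .
$$

This is positive on $X$ for large $L$, since otherwise a limit of orbit averages would be an invariant measure with $\int q\,d\rho\le0$. The points of $K$ where $q+\dot V\le0$ then form a compact set, and all their orbits leave $K$. Adding to $V$ large multiples of finitely many functions (6), with $P=M\setminus K$, proves (13).

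For the first consequence take $p=\nu^2(1-\lambda\nu^2)$, so that (13) says $Q_\lambda>0$. Condition (12) holds whenever $0<\lambda<\lambda_*/k^2$. Choosing $k=\lceil n/2m\rceil$, we obtain:

**(D)** *If $K$ is compact and contains no equilibrium, the supremum over pairs with $m$ components satisfies*

$$
\sup\Lambda\ \ge\ \frac{\lambda_*}{\lceil n/2m\rceil^{2}} .\tag{15}
$$

*In particular, $\lceil n/2\rceil$ components give the exact eigenvalue. One suffices for a planar limit cycle in an annulus, and $N$ suffice on a compact regular energy surface with $N$ degrees of freedom.*

For the second consequence let $0<T_1<T_2$, $\nu_1=2\pi/T_2$ and $\nu_2=2\pi/T_1$. Take

$$
p(\nu)=-\prod_j\left(\nu^2-j^2\nu_2^2\right)\left(\nu^2-(j+1)^2\nu_1^2\right),\tag{16}
$$

where the product runs over the finitely many integers $j\ge0$ with $j\nu_2<(j+1)\nu_1$. Then $p(\nu)>0$ exactly when $|\nu|$ lies in none of the intervals $[j\nu_1,j\nu_2]$, $j\ge0$. If an orbit has a period $T\in[T_1,T_2]$, Parseval's identity gives the mean of $q+\dot V$ on it as $\sum_jp(2\pi j/T)|\hat g_j|^2\le0$, so (13) is impossible. Conversely, if no multiple of any least period lies in $[T_1,T_2]$, then (12) holds with $k=1$. Therefore:

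**(E)** *If $K$ is compact and contains no equilibrium, problem (1) has no eigenvalue in $[(T_1/2\pi)^2,(T_2/2\pi)^2]$ if and only if some pair with $\lceil n/2\rceil$ components satisfies (13) with the polynomial (16).*

This also covers an eigenvalue that enters nonlinearly, as it may in [1]. For $u''+\mu u=F(u,\mu)$, with $u\in\mathbb R^N$ and a prescribed period, adjoin the equation $\mu'=0$. The periods of the orbits in a compact region without equilibria form a closed set. Such a region of $(u,u',\mu)$ space therefore contains no solution exactly when (13) can be satisfied for some interval around the prescribed period.

We illustrate the results with three examples. The first, the isotropic oscillator with $N$ degrees of freedom, shows that (15) cannot be improved. Its energy surface is $S^{2N-1}\subset\mathbb C^N$, its flow is $w\mapsto e^{it}w$, and $\lambda_*=1$. Let $g$ have $m$ components and put $k=\lceil N/m\rceil$, which equals $\lceil n/2m\rceil$ for both $n=2N-1$ and $n=2N$. Assume $k\ge2$, the case $k=1$ being (4). The coefficients

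$$
G_j(w)=\int_0^{2\pi}g(e^{it}w)\,e^{-ijt}\,dt,\qquad j=1,\dots,k-1,
$$

define a map into $\mathbb C^{m(k-1)}$, where $m(k-1)<N$, and $G_j(e^{is}w)=e^{ijs}G_j(w)$.

If $G$ had no zero, $G/|G|$ would map $S^{2N-1}$ to a sphere of lower dimension, equivariantly for free actions of a cyclic group of prime order greater than $k$. Dold's theorem [11] states that no such map exists. Hence $g$ lacks its first $k-1$ harmonics on some orbit. There $\int|\ddot g|^2\ge k^2\int|\dot g|^2$, so $\Lambda\le k^{-2}$. Together with (15), this shows that the supremum of the period bounds obtainable with $m$ components is exactly

$$
\frac{2\pi}{\lceil N/m\rceil}.
$$

The second example shows that nondegeneracy cannot be omitted from (B). Take $\dot\theta=1+r$, $\dot r=-r^3$ on the annulus $|r|\le1/2$. The only periodic orbit is the limit cycle $r=0$, and $\lambda_*=1$. Let brackets denote the average over $\theta$. An admissible pair has $\langle|g_\theta|^2\rangle>0$ at $r=0$. By Wirtinger's inequality,

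$$
\langle Q_1\rangle\le\left[(1+r)^2-(1+r)^4\right]\langle|g_\theta|^2\rangle+O(r^3),
$$

which is negative for small $r>0$. Thus (7) holds, but no smooth pair attains the supremum.

Finally, consider the two systems studied in [5]. The Lorenz system at the classical parameters has three equilibria, all hyperbolic. By (C), the sum-of-squares bounds on any ball containing the global attractor in its interior converge to the shortest period. The same is true on each bounded Hénon–Heiles energy surface with energy between $0$ and $1/6$, since it contains no equilibrium.

In summary, the variational characterization of the period found in [1] for one degree of freedom has an exact counterpart, (7), for all smooth flows, Hamiltonian or dissipative. Since the location of the orbit is no longer known in advance, the integrals in (2) are replaced by an infimum over phase space. Convergence of the semidefinite programs has been proved here only on compact sets, and the constants in (C) depend on the system. We do not know whether $\lceil n/2\rceil$ components suffice in the presence of equilibria, or whether (7) extends to partial differential equations.
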